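\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\e{\mathbf{e}}
\def\d{\mathrm{d}}
\def\ol{\overline}
\def\ul{\underline}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\exc}{exc}

\begin{document}

\title[A Four-Point Inequality for Optimal Transports]{A Four-Point Inequality and the Regularity of Optimal Transports between Degenerate Densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give simpler proofs of the regularity theorems of Jhaveri and Savin for optimal transports between degenerate densities on convex domains. Global H\"older continuity for doubling measures is deduced from an elementary four-point inequality for the duality gap, with no use of centered sections, normalization, or the Monge--Amp\`ere equation. The same inequality shortens the proofs of their Liouville theorem and of their boundary expansion in the plane.
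\end{abstract}
\maketitle

\section{Introduction}

Monge's problem is to rearrange one distribution of mass $f$ into another $g$ as cheaply as possible. For the cost $|x-y|^2$ on $\R^n$ and compactly supported densities, Brenier showed that the cheapest rearrangement is unique and is the gradient of a convex function, $T_{min}=\nabla u$ (\cite{B}). Formally,
\[
g(\nabla u)\det D^2u=f \text{ in } X \text{ and } \nabla u(X)=Y,
\]
where $X$ and $Y$ are the interiors of the supports of $f$ and $g$.

When $X$ and $Y$ are convex and the densities are bounded away from zero and infinity, Caffarelli proved that $T_{min}$ is H\"older continuous up to the boundary (\cite{C2}). Higher regularity for smoother data is due to Delano\"e, Caffarelli, Urbas, Chen--Liu--Wang, and Collins--Tong (\cite{D,C3,U,CLW,CT}). Jhaveri and Savin developed the corresponding theory for densities that may vanish (\cite{JS}). In this paper, we reprove their three main theorems.

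The first is the general one, on which the other two rest. (Doubling measures are defined in Section~\ref{sec: prelim}.)

\begin{theorem}\label{thm: holder}
Let $X,Y\subset\R^n$ be open, bounded, and convex. Let $f$ and $g$ be densities of equal mass that define doubling measures with supports $\ol X$ and $\ol Y$. If $X$ contains a ball of radius $r$, then
\[
|T_{min}(x_0)-T_{min}(x_1)|\le \frac{2\diam X\diam Y}{r^{1+\sigma}}\,|x_0-x_1|^\sigma \text{ for all } x_0,x_1\in\ol X,
\]
where $\sigma\in(0,1)$ depends only on $n$ and the doubling constants.
\end{theorem}

The proof in \cite{JS} follows \cite{C2,C3}. One extends $u$ to $\R^n$, constructs centered sections, normalizes them by John's lemma, proves an Alexandrov estimate, and deduces engulfing and then strict convexity. The later treatments known to us (\cite{FJ,CT,LLMZ}) quote or adapt this scheme. We work instead with the duality gap $H(x,y)=u(x)+v(y)-x\cdot y$, where $v$ is the Legendre transform of $u$. By comparing the masses of three convex sets, we show that
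\[
H(x_1,y_1)\le M\max\{H(x_0,y_0),H(x_0,y_1),H(x_1,y_0)\}.
\]
Theorem~\ref{thm: holder} follows by integrating along segments. Kantorovich duality is the only result quoted in this proof.

The second theorem concerns powers of the distance functions $d_{\partial X}$ and $d_{\partial Y}$. Given $\alpha,\beta\ge0$, set
\[
\gamma:=\frac{1+\alpha}{1+\beta},
\]
and fix $\lambda\in(0,1)$ such that
\[
\mu:=\lambda\max\Big\{1,\frac{1+\gamma}{2}\Big\}\le1 \text{ and } \omega:=\lambda\max\Big\{1,\frac{1+\gamma}{2\gamma}\Big\}\le1.
\]
Every $\lambda$ allowed in \cite{JS} is of this kind.

\begin{theorem}\label{thm: plane}
Let $X,Y\subset\R^2$ be open, bounded, $C^{1,1}$, and uniformly convex, and let $\alpha+\beta>0$. Let $\nabla u$ be the optimal transport taking $f=ad_{\partial X}^\alpha$ to $g=bd_{\partial Y}^\beta$, where $a\in C^{0,\mu}(\ol X)$ and $b\in C^{0,\omega}(\ol Y)$ are positive. For every $z\in\partial X$, there are $p_1,p_2>0$ and a linear map $A$ with $A^{-1}(X-z)\subset\{x_2>0\}$ such that
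\begin{multline}\label{eqn: expansion}
|u(z+Ax)-u(z)-\nabla u(z)\cdot Ax-p_1x_1^2-p_2x_2^{1+\gamma}|\\
\le C(x_1^2+x_2^{1+\gamma})^{1+\frac\lambda2}
\end{multline}
whenever $z+Ax\in\ol X$. Here $C$, $|A^{\pm1}|$, and $p_i^{\pm1}$ are bounded independently of $z$. Moreover, $T_{min}\in C^{1+\lambda}(\ol X)$ if $\gamma=1$, and $T_{min}\in C^{\min\{\gamma,1+\lambda\}}(\ol X)$ if $\gamma\neq1$.
\end{theorem}

\begin{remark}
What is proved in \cite{JS} is \eqref{eqn: expansion}, and it is summarized there as $T_{min}\in C^{1+\lambda}$ for $\gamma\ge1$ and $T_{min}\in C^{\gamma(1+\omega)}$ for $\gamma<1$. These exponents measure the remainder in \eqref{eqn: expansion}. In the usual H\"older scale, the term $p_2x_2^{1+\gamma}$ prevents $T_{min}$ from being better than $C^\gamma$ unless $\gamma$ is an integer. So the last sentence of Theorem~\ref{thm: plane} gives the literal form of that summary in every case in which it can hold.
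\end{remark}

The third theorem classifies transports between half-spaces.

\begin{theorem}\label{thm: liouville}
Let $\alpha,\beta\ge0$, and let $u$ be a convex function on $\{x_n>0\}$ whose gradient pushes $x_n^\alpha\,\d x$ forward to $y_n^\beta\,\d y$ on $\{y_n>0\}$. Then
\[
u(x)=p_0+p'\cdot x'+P'x'\cdot x'+p_nx_n^{1+\gamma},
\]
with $P'$ positive definite and $p_n>0$.
\end{theorem}

For Theorems~\ref{thm: plane} and \ref{thm: liouville}, we keep the outline of \cite{JS}: study $u_n/x_n^\gamma$ on the half-space, blow up, and improve flatness. But a Pogorelov-type estimate for this quotient itself replaces the tangential Pogorelov estimate and the approximation behind it, and one barrier serves for all $\alpha$ and $\beta$. The linearized equation is solved with polynomials, so the theory of \cite{DS} is not needed. Neither is any earlier boundary regularity result.

Several ideas are borrowed. The disjoint dilates in Step 3 of Proposition~\ref{prop: four} adapt the counting argument of \cite[Lemma~3.2]{JS}. The four-point inequality is a form of Caffarelli's engulfing property, and the passage from it to a power decay is in the spirit of Forzani and Maldonado (\cite{FM}). The observation in Remark~\ref{rmk: concave} also appears in \cite{LLMZ}. Obliqueness is obtained from the size of sections, as in \cite{SY,JS}, together with a version of the monotonicity formula of \cite{CT}, which we prove.

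The paper is arranged as follows. Section~\ref{sec: prelim} fixes the setting. Section~\ref{sec: holder} contains the four-point inequality and the proof of Theorem~\ref{thm: holder}. We prove Theorem~\ref{thm: liouville} in Section~\ref{sec: flat}, an expansion at nearly flat points in Section~\ref{sec: flatness}, and Theorem~\ref{thm: plane} in Section~\ref{sec: 2D}.

\section{Preliminaries}\label{sec: prelim}

We identify densities with the measures they define. The positive constants $c$ and $C$ may vary between occurrences. We write $A\lesssim B$ for $A\le CB$, and $A\sim B$ if also $B\lesssim A$.

\begin{definition}
A measure $f$ is {\it doubling} with constant $D$ if $f(S)\le Df(\frac12S)$ for every open, bounded convex set $S$ whose barycenter lies in the support of $f$. Here $\frac12S$ is the dilation of $S$ about its barycenter.
\end{definition}

Doubling is used only through the following lemma.

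\begin{lemma}\label{lem: contraction}
Let $f$ be a doubling density with convex support $\ol X$. There is a $\theta=\theta(n,D)>0$ such that
\begin{equation}\label{eqn: contraction}
f\Big(\frac{K+p}{2}\Big)\ge\theta f(K) \text{ for all compact convex } K\subset\ol X \text{ and } p\in K.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $K$ has interior points and that $K':=(K+p)/2$ has barycenter $0$. If $\ell$ is affine and $\ell(K')=[0,1]$, then dilating about a maximum point of $\ell$ gives $|K'\cap\{\ell\ge t\}|\ge(1-t)^n|K'|$. Integrating in $t$, we get $\ell(0)\ge1/(n+1)$. This is Minkowski's inclusion $-K'\subset nK'$. Since $p\in K'$, we have $K=2K'-p\subset(n+2)K'$. So $\theta=D^{-k}$ works if $2^k\ge n+2$.
\end{proof}

\begin{remark}\label{rmk: concave}
If $f=a\rho^\alpha$ on $X$ with $\rho>0$ concave, then $\rho(\frac{x+p}2)\ge\frac12\rho(x)$, and \eqref{eqn: contraction} holds with $\theta=2^{-n-\alpha}\inf a/\sup a$. This covers all the densities in Theorems~\ref{thm: plane} and \ref{thm: liouville}.
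\end{remark}

In order to treat blow-ups at the same time, we allow unbounded domains.

\begin{definition}
Let $X,Y\subset\R^n$ be open and convex. Let $f$ and $g$ be locally integrable densities with supports $\ol X$ and $\ol Y$, both satisfying \eqref{eqn: contraction}. Two continuous convex functions $u:\ol X\to\R$ and $v:\ol Y\to\R$ form a {\it $\theta$-pair} if they are superlinear at infinity and the function
\[
H(x,y):=u(x)+v(y)-x\cdot y
\]
has the following properties:
\begin{enumerate}
\item $\min H(x,\cdot)=0=\min H(\cdot,y)$ for all $x\in\ol X$ and $y\in\ol Y$;
\item some measure concentrated on $\{H=0\}$ has marginals $f$ and $c_\ast g$, for a constant $c_\ast>0$.
\end{enumerate}
We call $x$ and $y$ {\it partners} if $H(x,y)=0$.
\end{definition}

In the setting of Theorem~\ref{thm: holder}, Kantorovich duality (\cite[Chapter~2]{V}) provides continuous convex functions on $\ol X$ and $\ol Y$, each the Legendre transform of the other, with $H(x,T_{min}(x))=0$ for $f$-almost every $x$. They form a $\theta$-pair with $c_\ast=1$.

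Only after proving Theorem~\ref{thm: holder} will we use PDE theory. We need the interior Harnack, $W^{2,p}$, and Schauder estimates for linear uniformly elliptic equations (\cite{GT}), and Caffarelli's interior estimates (\cite{C0,C1}; see \cite[Chapter~4]{F}).

\begin{theorem}[Caffarelli]\label{thm: interior}
Let $u$ be a strictly convex Alexandrov solution of $\det D^2u=F$ in an open set. If $\log F$ is bounded, then $\nabla u$ is locally H\"older continuous. If $\log F\in C^{k,s}$ with $0<s<1$, then $u\in C^{k+2,s}_{\rm loc}$. On compact subsets, the estimates depend only on these norms and on the oscillation and modulus of strict convexity of $u$.
\end{theorem}

We apply this repeatedly with $F=f/(c_\ast g(\nabla u))$. If $\log f$ and $\log g$ are locally $C^{0,\lambda}$, then $u\in C^{2,\lambda}_{\rm loc}$; if they are locally $C^{1,1}$, then $u\in C^3$. When these local bounds are uniform, locally uniform convergence to a strictly convex $C^1$ limit improves to $C^2_{\rm loc}$ convergence.

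\section{H\"older Regularity via a Four-Point Inequality}\label{sec: holder}

In this section, $(u,v)$ is a $\theta$-pair. Every statement has a dual, obtained by exchanging $u$ and $v$. The function $H$ is convex in each variable, its sublevel sets in each variable are compact, and $H(\cdot,y)-H(\cdot,y')$ is affine with gradient $y'-y$.

If $y$ is a partner of $x$, then this affine function is nonpositive at $x$. Hence, if $x=\sum t_iz_i$ is a convex combination of points of $\ol X$,
\begin{equation}\label{eqn: average}
\sum t_iH(z_i,y)\le\sum t_iH(z_i,y') \text{ for all } y'\in\ol Y.
\end{equation}

\begin{proposition}[Four-Point Inequality]\label{prop: four}
There is an $M=M(\theta)\geq 2$ such that, for all $x_0,x_1\in\ol X$ and $y_0,y_1\in\ol Y$,
\[
H(x_1,y_1)\le M\max\{H(x_0,y_0),H(x_0,y_1),H(x_1,y_0)\}.
\]
\end{proposition}

\begin{proof}
Replacing $g$ by $c_\ast g$, we assume that $c_\ast=1$. Let $h$ be any number greater than the maximum on the right, and consider the compact convex sets
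\begin{gather*}
K:=\{H(x_0,\cdot)\le4h\},\qquad S:=\{H(\cdot,y_0)\le5h\},\\
P:=\{H(x_0,\cdot)+H(x_1,\cdot)\le4h\}\subset K.
\end{gather*}
Then $y_0,y_1\in K$, $x_0,x_1\in S$, and $0<g(K)<\infty$.

\medskip
{\bf Step 1: $\theta g(K)\le f(S)$.}
Let $y=(y_0+z)/2$ with $z\in K$, and let $x$ be a partner of $y$. By the dual of \eqref{eqn: average},
\[
H(x,y_0)+H(x,z)\le H(x_0,y_0)+H(x_0,z)\le5h.
\]
So all partners of points of $(K+y_0)/2$ lie in $S$, and $f(S)\ge g((K+y_0)/2)\ge\theta g(K)$.

\medskip
{\bf Step 2: $\theta^3f(S)\le g(P)$.}
Let $S'$ be the result of halving $S$ three times about $(x_0+x_1)/2$, so that $f(S')\ge\theta^3f(S)$. Each $x\in S'$ has the form $(7x_0+7x_1+2z)/16$ with $z\in S$. If $y$ is a partner of $x$, then \eqref{eqn: average} with $y'=y_0$ gives
\[
7H(x_0,y)+7H(x_1,y)\le7h+7h+10h.
\]
So $y\in P$, and $g(P)\ge f(S')$.

\medskip
{\bf Step 3: Conclusion.}
The affine function $\ell:=H(x_1,\cdot)-H(x_0,\cdot)$ satisfies $|\ell|\le4h$ on $P$ and $\ell(y_0)\le h$. Suppose that $\ell(y_1)\ge4^{N+1}h$ for an integer $N\ge1$. For $1\le j\le N$, choose $p_j\in[y_0,y_1]$ with $\ell(p_j)=4^{j+1}h$, and set
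\[
K_j:=\tfrac12\big(\conv(P\cup\{p_j\})+p_j\big)\subset K.
\]
These sets are disjoint, because $4^jh<\ell\le4^{j+1}h$ on $K_j$. Also, $g(K_j)\ge\theta g(P)$. By Steps 1 and 2,
\[
g(K)\ge N\theta g(P)\ge N\theta^5g(K).
\]
Thus, if we fix $N>\theta^{-5}$, then $\ell(y_1)<4^{N+1}h$ and $H(x_1,y_1)\le(4^{N+1}+1)h$.
\end{proof}

From now on, $\sigma:=1/M$.

\begin{lemma}\label{lem: decay}
If $x$ and $y$ are partners, $z\in\ol X$, and $0\le t\le1$, then
\[
H(x+t(z-x),y)\le t^{1+\sigma}H(z,y).
\]
\end{lemma}

\begin{proof}
Let $x_t:=x+t(z-x)$, let $y_t$ be a partner of $x_t$, and set $\varphi(t):=H(x_t,y)$. The affine function $H(\cdot,y)-H(\cdot,y_t)$ touches $H(\cdot,y)$ from below at $x_t$ and equals $-H(x,y_t)$ at $x$. So, wherever the convex function $\varphi$ is differentiable,
\[
t\varphi'(t)=\varphi(t)+H(x,y_t).
\]
Since $H(x,y)=H(x_t,y_t)=0$, Proposition~\ref{prop: four} gives $\varphi(t)\le MH(x,y_t)$. Hence $t\varphi'\ge(1+\sigma)\varphi$, and $t^{-1-\sigma}\varphi$ is nondecreasing.
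\end{proof}

\begin{lemma}\label{lem: holder}
Let $\Omega\subset\ol X$ be convex and contain a ball of radius $r$. Let $x_0,x_1\in\Omega$ have partners $y_0,y_1$, and suppose that $|x_0-x_1|\le r$. Then
\[
|y_0-y_1|\le\frac{2m}{r^{1+\sigma}}|x_0-x_1|^\sigma \text{ with } m:=\max_{i=0,1}\sup_\Omega H(\cdot,y_i).
\]
\end{lemma}

\begin{proof}
Take $t\in(0,1]$ with $|x_0-x_1|\le tr$. The two sets $x_i+t(\Omega-x_i)$ contain balls of radius $tr$ whose centers are $(1-t)|x_0-x_1|\le tr$ apart. So they share a ball of diameter $tr$. On it, $0\le H(\cdot,y_i)\le t^{1+\sigma}m$, by Lemma~\ref{lem: decay}. The difference of these two functions is affine with gradient $y_1-y_0$. Therefore $tr|y_0-y_1|\le2t^{1+\sigma}m$. Now let $t$ decrease to $|x_0-x_1|/r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: holder}]
If $x'$ and $y'$ are partners of $y$ and $x$ respectively, then
\[
H(x,y)\le H(x,y)+H(x',y')=(x-x')\cdot(y'-y)\le\diam X\diam Y.
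\]
By Lemma~\ref{lem: holder} with $\Omega=\ol X$, every point has exactly one partner, and the map taking a point to its partner satisfies the stated estimate. (For $|x_0-x_1|>r$, the estimate is trivial.) This map agrees with $T_{min}$ $f$-almost everywhere.
\end{proof}

We record some consequences for the remaining sections. In any $\theta$-pair, the partners of a bounded set are bounded, by superlinearity. So Lemma~\ref{lem: holder} and its dual show that the partner map $T$ is a homeomorphism of $\ol X$ onto $\ol Y$. By invariance of domain, $T(\partial X)=\partial Y$. Moreover, $T=\nabla u$, $T^{-1}=\nabla v$, and $u$ and $v$ are strictly convex. If $f$ and $g$ are positive and continuous in $X$ and $Y$, then $u$ is an Alexandrov solution, and Theorem~\ref{thm: interior} applies.

A pair is {\it normalized} if $0\in\partial X$, $T(0)=0$, and $u(0)=v(0)=0$. This can be arranged at any boundary point by translating $X$ and $Y$. Then $u=H(\cdot,0)$ and $v=H(0,\cdot)$, and we write
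\[
S_h:=\{u\le h\} \text{ and } S_h^\ast:=\{v\le h\}.
\]
Proposition~\ref{prop: four} and convexity give
\begin{equation}\label{eqn: sections}
|x\cdot y|\le M\max\{u(x),v(y)\},\quad u(x)\le x\cdot T(x),\quad T(S_h)\subset S^\ast_{Mh}\subset MS_h^\ast.
\end{equation}
The {\it rescalings} $u(Ax)/h$ and $v(hA^{-t}y)/h$, with $A$ linear and invertible, again form a normalized $\theta$-pair.

\begin{lemma}\label{lem: compactness}
Let $(u_k,v_k)$ be normalized $\theta$-pairs whose sections $S_1$ and $S_1^\ast$ lie in a fixed ball. Suppose that $X_k\to X$ and $Y_k\to Y$ locally in the Hausdorff sense, with $X$ and $Y$ open and nonempty. Suppose also that $f_k\to f$ and $g_k\to g$ in $L^1_{\rm loc}$, where $f$ and $g$ have supports $\ol X$ and $\ol Y$. Then the constants $c_{\ast,k}$ are bounded away from zero and infinity, and a subsequence converges locally uniformly, together with its gradients, to a normalized $\theta$-pair.
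\end{lemma}

\begin{proof}
By Lemma~\ref{lem: decay}, $S_h$ and $S_h^\ast$ lie in a ball of radius $Ch^{1/(1+\sigma)}$ for $h\ge1$. So the pairs are uniformly superlinear. By \eqref{eqn: sections}, wherever $u_k\ge1$,
\[
u_k(x)\le|x||T_k(x)|\le C|x|u_k(x)^{\frac1{1+\sigma}}.
\]
Hence $u_k$ and $T_k$ are locally bounded, uniformly in $k$, and so are $v_k$ and $T_k^{-1}$. By Lemma~\ref{lem: holder}, all four are locally equicontinuous. For each $R$, there is an $R'$ with $f_k(B_R)\le c_{\ast,k}g_k(B_{R'})$ and $c_{\ast,k}g_k(B_R)\le f_k(B_{R'})$, which bounds $c_{\ast,k}$. The Arzel\`a--Ascoli theorem now gives a subsequence along which the defining properties pass to the limit.
\end{proof}

\section{The Half-Space Case}\label{sec: flat}

In this section, $(u,v)$ is a normalized $\theta$-pair with
\[
X=\{x_n>\Gamma(x')\},\quad f=(x_n-\Gamma)^\alpha,\quad Y=\{y_n>0\},\quad g=y_n^\beta,
\]
where $\Gamma\ge0$ is convex and $C^{1,1}$. (A nonzero $\Gamma$ is needed in Section~\ref{sec: 2D}.) Then $u\in C^3(X)$, $u_n>0$ in $X$, and $u_n=0$ on $\partial X$. Let $(u^{ij}):=(D^2u)^{-1}$ and
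\[
L\varphi:=u^{ij}\varphi_{ij}+N\frac{\varphi_n}{u_n} \text{ with } N:=1+\beta+\frac1\gamma=\frac{2+\alpha}{\gamma}.
\]
Clearly, $Lu=n+N$ and $Lx_n=N/u_n$. Differentiating the logarithm of the equation in $x_n$, and using $u^{ij}u_{ni}\varphi_j=\varphi_n$, we find that
\begin{equation}\label{eqn: powers}
L(u_n^m)=mu_n^{m-1}\Big(\frac{\alpha}{x_n-\Gamma}+\Big(m+\frac1\gamma\Big)\frac{u_{nn}}{u_n}\Big) \text{ for all } m\in\R.
\end{equation}
The last term vanishes when $m=-1/\gamma$. So, by the product rule, for $\epsilon\ge0$,
\begin{equation}\label{eqn: super}
w_\epsilon:=\frac{x_n+\epsilon}{u_n^{1/\gamma}} \text{ satisfies } Lw_\epsilon=\frac{\alpha}{\gamma u_n^{1+1/\gamma}}\Big(1-\frac{x_n+\epsilon}{x_n-\Gamma}\Big)\le0.
\end{equation}

\begin{proposition}\label{prop: pogorelov}
In $S_h\cap X$,
\[
(h-u)\frac{u_n^{1/\gamma}}{x_n}\le C(n,\alpha,\beta)\sup_{S_h}u_n^{1+1/\gamma}.
\]
\end{proposition}

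\begin{proof}
Set $F:=u_n^{1+1/\gamma}$, $A:=\sup_{S_h}F$, and $\psi:=(h-u)(A+F)$. For $\epsilon>0$, the function $\psi/w_\epsilon$ is continuous on $S_h$ and vanishes on $\partial X$ and on $\{u=h\}$. So it has a maximum $m>0$ at an interior point. There $\partial_n\log(\psi/w_\epsilon)=0$, that is,
\[
\Big(\frac1\gamma+\Big(1+\frac1\gamma\Big)\frac{F}{A+F}\Big)\frac{u_{nn}}{u_n}=\frac1{x_n+\epsilon}+\frac{u_n}{h-u}.
\]
Hence $(1+2/\gamma)u_{nn}/u_n\ge1/(x_n+\epsilon)$, and $LF\ge1/w_\epsilon$ by \eqref{eqn: powers}. At the same point, $\psi-mw_\epsilon$ has a maximum. So, by \eqref{eqn: super},
\[
0\ge L\psi=(h-u)LF-(n+N)(A+F)-2\Big(1+\frac1\gamma\Big)F\ge\frac{h-u}{w_\epsilon}-CA.
\]
Thus $m\le CA^2$. Since $A(h-u)/w_\epsilon\le m$ throughout $S_h$, we conclude by letting $\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: liouville}]
{\bf Step 1: $u$ belongs to a $\theta$-pair.}
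As $u$ is nondecreasing in $x_n$, it extends to $\ol X$ in such a way that $u(x',x_n^+)$ is convex and finite on $\R^n$, hence continuous. Set $v(y):=\sup_{x\in\ol X}(x\cdot y-u(x))$. This convex function is finite on a dense subset of $Y$ and nondecreasing in $y_n$, so it too is finite and continuous on $\ol Y$. Taking $y=Rx/|x|$ in $H\ge0$ shows that $u$ is superlinear, and likewise so is $v$. Almost every $x$ has the partner $\nabla u(x)$, and by superlinearity every point of $\ol X$ or $\ol Y$ has a partner. Since $T(0)\in\partial Y$, we can normalize the pair by subtracting an affine function of $x'$.

\medskip
{\bf Step 2: $w:=x_n/u_n^{1/\gamma}$ lies between two positive constants.}
Let $d_h:=\max_{S_h}x_n$ and $d_h^\ast:=\max_{S_h^\ast}y_n$. If $x\in S_h$, then $(x',0)\in S_h$. So, by \eqref{eqn: sections}, $x_ny_n=x\cdot y-(x',0)\cdot y\le2Mh$ for $y\in S_h^\ast$. That is, $d_hd_h^\ast\lesssim h$. Given $x,\tilde x\in X$ and $h$ large, Proposition~\ref{prop: pogorelov} and its dual (in which $1/\gamma$ replaces $\gamma$) yield
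\[
\frac1{w(\tilde x)}\lesssim\frac{(d_h^\ast)^{1+1/\gamma}}{h} \text{ and } w(x)^\gamma\lesssim\frac{d_h^{1+\gamma}}{h}.
\]
Therefore $w(x)/w(\tilde x)\lesssim(d_hd_h^\ast/h)^{1+1/\gamma}\lesssim1$.

\medskip
{\bf Step 3: $w$ is constant.}
Consider the rescalings $u(A_h'x',h^{1/(1+\gamma)}x_n)/h$, which preserve the values of $w$. By John's lemma, we can choose $A_h'$ so that, after rescaling, the convex hull of $\pm(S_1\cap\{x_n=0\})$ lies between the balls of radii $1$ and $n$. Then $|x'|\le n$ on $S_1$ and, by \eqref{eqn: sections}, $|y'|\le M$ on $S_1^\ast$. By Step 2, $x_n$ and $y_n$ are bounded on these sets as well. Lemma~\ref{lem: compactness} and Theorem~\ref{thm: interior} give $h_k\to\infty$ such that the rescalings $u_k$ converge in $C^2_{\rm loc}(X)$. So their operators $L$ satisfy the interior Harnack inequality uniformly in $k$.

Let $\varphi$ be the rescaling of either $w-\inf w$ or $\sup w-w$. Then $\varphi\ge0$, and $L\varphi=0$ by \eqref{eqn: super}. Since $L(x_n^{1+\gamma})\ge(1+\gamma)Nw^\gamma\ge c$, we can fix $K$ such that
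\[
B:=Kx_n^{1+\gamma}-u_k+\tfrac12 \text{ satisfies } LB\ge0.
\]
By the Harnack inequality, $\varphi\ge c\varphi(\e_n)$ on $\{u_k\le1,\,Kx_n^{1+\gamma}\ge\frac12\}$. In the remaining region $\{u_k<1,\,0<Kx_n^{1+\gamma}<\frac12\}$, consider
\[
\varphi-c\varphi(\e_n)B-\delta\log\partial_nu_k \text{ with } \delta>0.
\]
This is a supersolution, since $L\log u_n=\alpha/(x_nu_n)+u_{nn}/(\gamma u_n^2)\ge0$. It tends to $+\infty$ as $x_n\to0$. On the rest of the boundary, it is at least $-C\delta$, because $B\le1$ on the top and $B\le0$ on $\{u_k=1\}$. Letting $\delta\to0$ in the minimum principle, we find that $\varphi\ge\frac c4\varphi(\e_n)$ on $\{u_k\le\frac14\}\cap X$.

Any two points $x,\tilde x\in X$ lie in $S_{h_k/4}$ for large $k$. Adding the estimates for the two choices of $\varphi$,
\[
(w(x)-\inf w)+(\sup w-w(\tilde x))\ge\tfrac c4(\sup w-\inf w).
\]
The left-hand side can be made arbitrarily small, so $w$ is constant.

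Consequently, $u=u(x',0)+p_nx_n^{1+\gamma}$, and $\det D^2_{x'}u$ is a positive constant. An entire smooth convex function with this property is a quadratic polynomial, by the J\"orgens--Calabi--Pogorelov theorem (see \cite[Chapter~4]{F}).
\end{proof}

\section{Flatness Implies an Expansion}\label{sec: flatness}

From here on, $n=2$. Set
\[
s:=\frac{x_2^{1+\gamma}}{1+\gamma},\quad U:=\frac{x_1^2}2+s,\quad Q:=\frac{x_1^2}2-\frac{s}{1+\beta},\quad E_h:=\{x_2\ge0,\,U\le h\}.
\]
The map $\nabla U$ pushes $\gamma x_2^\alpha$ forward to $y_2^\beta$. This model problem is invariant under $u\mapsto u(R_tD_hx)/h$, where
\[
D_h:=\diag(h^{\frac12},h^{\frac1{1+\gamma}}) \text{ and } R_t:=\diag(e^{\frac t2},e^{-\frac{t}{(1+\beta)(1+\gamma)}}).
\]
Note that $U\circ D_h=hU$ and $U\circ R_t=U+tQ+O(t^2U)$.

\begin{definition}
A normalized pair is {\it $\eta$-flat} if, in a ball $B_\rho$ of large radius $\rho=\rho(\gamma)$, its domains are $\{x_2>\Gamma(x_1)\}$ and $\{y_2>\Gamma_\ast(y_1)\}$, and its marginals are a common multiple of
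\[
\gamma e^{\phi}(x_2-\Gamma)^\alpha \text{ and } e^{\psi}(y_2-\Gamma_\ast)^\beta.
\]
Here $\Gamma,\Gamma',\Gamma_\ast,\Gamma_\ast',\phi,\psi$ vanish at $0$, and $\|\Gamma''\|_\infty$, $\|\Gamma_\ast''\|_\infty$, $[\phi]_{C^{0,\mu}}$, $[\psi]_{C^{0,\omega}}$ are at most $\eta$. The {\it excess} of $u$ is
\[
\exc(u):=\min_{\tau\in\R}\sup_{X\cap E_1}|u-U-\tau x_1|.
\]
\end{definition}

Rescaling by $D_h$ multiplies the four seminorms by at most $h^{\gamma/(1+\gamma)}$, $h^{1/(1+\gamma)}$, $h^{\lambda/2}$, and $h^{\lambda/2}$. Our conditions on $\lambda$ give $\lambda/2\le\min\{1,\gamma\}/(1+\gamma)$. So, for $|t|\le1$ and $h$ small,
\begin{equation}\label{eqn: scaling}
\text{if $u$ is $\eta$-flat, then $u(R_tD_hx)/h$ is $C_1h^{\lambda/2}\eta$-flat.}
\end{equation}

Suppose that $u$ is $\epsilon$-flat and $\exc(u)\le\epsilon$, with $\epsilon$ small. Evaluating $u\ge0$ at the points of $\partial X$ with $x_1=\pm\epsilon^{1/2}$ shows that $|\tau|\lesssim\epsilon^{1/2}$. Convexity in the directions $(\pm1,1)$, together with $u_2\ge0$, then bounds $|\nabla u|$ on $X\cap E_{1/2}$ in terms of $\gamma$. We fix $\rho$ so that $B_\rho$ contains these gradients and $E_1$. Thus, in $E_{1/2}$,
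\begin{equation}\label{eqn: MA}
\begin{cases}
(u_2-\Gamma_\ast(u_1))^\beta\det D^2u=\gamma e^{\phi-\psi(\nabla u)}(x_2-\Gamma)^\alpha &\text{in } X\\
u_2=\Gamma_\ast(u_1) &\text{on } \partial X.
\end{cases}
\end{equation}

\begin{proposition}\label{prop: expansion}
There is an $\epsilon_1>0$ such that, if $u$ is $\epsilon_1$-flat and $\exc(u)\le\epsilon_1$, then for some $|t|\le1$,
\[
|u(R_tx)-U(x)|\le CU(x)^{1+\frac\lambda2} \text{ in } E_{1/2}\cap R_t^{-1}\ol X.
\]
The constants depend only on $\alpha$, $\beta$, and $\lambda$.
\end{proposition}

The proposition is obtained by iterating the next lemma.

\begin{lemma}\label{lem: improvement}
There are positive constants $h_0$, $\delta$, $\epsilon_0$, and $C_0$ with the following property. If $\epsilon\le\epsilon_0$, $u$ is $\delta\epsilon$-flat, and $\exc(u)\le\epsilon$, then
\[
\exc\big(u(R_tD_{h_0}x)/h_0\big)\le h_0^{\lambda/2}\epsilon \text{ for some } |t|\le C_0\epsilon.
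\]
\end{lemma}

\begin{proof}
The constants $C_0$ and $h_0$ are fixed in Step 4. Suppose that the lemma fails for $u_k$, with $\epsilon_k\to0$ and $\delta_k\to0$. Choose $0<\eta_k=o(\epsilon_k)$ bounding $\Gamma$, $\Gamma_\ast(u_1)$, and $|\phi-\psi(\nabla u)|$ in \eqref{eqn: MA}. Set
\[
w_k:=\frac{u_k-U-\tau_kx_1}{\epsilon_k}, \text{ so that } |w_k|\le1 \text{ and } w_k(0)=0.
\]
In the variables $(x_1,s)$, the linearized operator is
\[
\Lambda P:=P_{11}+(1+\beta)P_s+(1+\tfrac1\gamma)sP_{ss}.
\]
Indeed, if $P$ is a polynomial in $(x_1,s)$ and $\Phi=U+\epsilon P$, then, uniformly on $E_1$,
\begin{equation}\label{eqn: linearize}
\Phi_2=x_2^\gamma(1+\epsilon P_s) \text{ and } \Phi_2^\beta\det D^2\Phi=\gamma x_2^\alpha\big(1+\epsilon\Lambda P+O(\epsilon^2)\big).
\end{equation}
All polynomials below are in these variables. Note that $\Lambda U=2+\beta>0$.

\medskip
{\bf Step 1: Interior convergence.}
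Let $\Omega:=\{x_2\ge0,\,U<\frac12\}$. By Theorem~\ref{thm: interior}, $u_k\to U$ in $C^2_{\rm loc}(\Omega\cap\{x_2>0\})$. Subtracting the logarithms of the equations for $u_k$ and $U$, we obtain linear equations for $w_k$ whose coefficients converge locally uniformly to those of $\Lambda$ and whose right-hand sides tend to zero. By the $W^{2,p}$ estimates, a subsequence converges locally uniformly in $\Omega\cap\{x_2>0\}$ to a solution of $\Lambda w=0$.

For $x\in\Omega$, let $\ol w(x)$ and $\ul w(x)$ be the largest and smallest subsequential limits of $w_k(x_k)$, over all $x_k\in\ol X_k$ with $x_k\to x$. Both equal $w$ where $x_2>0$.

\medskip
{\bf Step 2: Comparison with polynomials.}
Let $G\Subset\Omega$ be relatively open in $\{x_2\ge0\}$, with relative boundary $\partial G$. We claim that if $\Lambda P\ge0$ in $G$ and $P\le\ul w$ on $\partial G$, then $P\le\ul w$ in $G$; and that the same holds for $\ol w$, with all inequalities reversed.

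Suppose that the first assertion fails. After adding a small multiple of $U$ to $P$, we have $\Lambda P>0$ on $\ol G$, and the minimum of $\ul w-P$ is still not attained on $\partial G$. Let
\[
\Phi:=U+\epsilon_kP+2\eta_kx_2.
\]
For infinitely many $k$, the minimum of $u_k-\tau_kx_1-\Phi$ over $\ol X_k\cap\ol G$ is attained at a point of $G$. There $\partial_2u_k\ge\Phi_2>\eta_k$, so this point is not on $\partial X_k$. Hence $D^2u_k\ge D^2\Phi>0$ at it. By \eqref{eqn: linearize}, the left-hand side of \eqref{eqn: MA} is at least $\gamma x_2^\alpha(1+c\epsilon_k)$, while the right-hand side is at most $\gamma x_2^\alpha e^{\eta_k}$. This is impossible for large $k$.

For the second assertion, we may similarly assume that $\Lambda P<0$, and we use the $C^1$ function
\[
\Phi:=(U+\epsilon_kP)\big(x_1,(x_2-\eta_k)^+\big)-\eta_kx_2=U+\epsilon_kP+o(\epsilon_k).
\]
At a maximum of $u_k-\tau_kx_1-\Phi$ in $G$, we have $0\le\partial_2u_k\le\Phi_2$, which forces $x_2>\eta_k\ge\Gamma$. So $D^2u_k\le D^2\Phi$ there. The left-hand side of \eqref{eqn: MA} is then at most $\gamma(x_2-\eta_k)^\alpha(1-c\epsilon_k)$, and the right-hand side is at least $\gamma(x_2-\eta_k)^\alpha e^{-\eta_k}$. This is again impossible.

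\medskip
{\bf Step 3: Convergence up to the boundary.}
Fix $z\in\Omega\cap\{x_2=0\}$ and $r$ small. The equation $\Lambda w=0$ and Step 2 are unaffected by horizontal translations and by $D_r$, so we may write $E_1$ for $z+E_r$. Let $m_-:=\inf_{E_1}\ul w$ and $m_+:=\sup_{E_1}\ol w$, and fix $\bar x\in\{U\le\frac12,\,s\ge\frac18\}$. On this set, the Harnack inequality gives $w-m_-\ge c(w(\bar x)-m_-)$.

The polynomial $B:=\frac14+2s-U$ has $\Lambda B=\beta\ge0$. On $G:=\{U<\frac12,\,s<\frac18\}$, it is at most $1$, and it is nonpositive where $\partial G$ meets $\{U=\frac12\}$. By Step 2, $\ul w-m_-\ge c(w(\bar x)-m_-)B$ in $G$. Hence
\[
\ul w-m_-\ge\tfrac c8(w(\bar x)-m_-) \text{ and, likewise, } m_+-\ol w\ge\tfrac c8(m_+-w(\bar x)) \text{ on } E_{1/8}.
\]
So $m_+-m_-$ shrinks by the factor $1-c/8$ when $r$ is replaced by $r/8$, and $\ol w(z)=\ul w(z)$. Thus $w$ extends continuously to $\Omega$, $w(0)=0$, and $w_k\to w$ uniformly on $E_{1/4}$.

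\medskip
{\bf Step 4: Expansion of $w$.}
A polynomial with $\Lambda P\ge0$ in $E_r$ attains its maximum on $\{U=r\}$. Indeed, $\Lambda(P+\epsilon U)>0$, whereas $\Lambda(P+\epsilon U)\le0$ at any maximum of $P+\epsilon U$ in $\{U<r\}$, including one on $\{s=0\}$.

Give $x_1$ degree $1$ and $s$ degree $2$. The map $P\mapsto\Lambda((U-\frac14)P)$ preserves the space of polynomials of degree at most $j$. It is injective, by the maximum principle, and so it is onto. Hence every polynomial agrees on $\{U=\frac14\}$ with a polynomial solution of $\Lambda P=0$. By the Weierstrass theorem and Step 2, $w$ is a uniform limit on $E_{1/4}$ of such solutions, with $|P|\le2$.

We estimate $P$ by Bernstein's method. Set $|\nabla F|_\Lambda^2:=F_1^2+(1+\frac1\gamma)sF_s^2$ and $\zeta:=r-U$. Then $\Lambda(P^2)=2|\nabla P|_\Lambda^2\ge2P_1^2$, and in $E_r$,
\[
\Lambda(\zeta^2P_1^2)\ge2\zeta^2|\nabla P_1|_\Lambda^2-8\zeta|P_1||\nabla\zeta|_\Lambda|\nabla P_1|_\Lambda+P_1^2\Lambda(\zeta^2)\ge-CP_1^2.
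\]
So the maximum principle applies to $\zeta^2P_1^2+CP^2$. Since $P_1$ is again a solution, we can repeat this to get $|\partial_1^jP|\le C$ on $E_{1/8}$ for $j\le4$. Next, integrating the equation in $s$, with $m:=(1+\beta)\gamma/(1+\gamma)$,
\[
-(1+\beta)P_s(x_1,s)=\frac{m}{s^m}\int_0^st^{m-1}P_{11}(x_1,t)\,\d t.
\]
Applied to $P_{11}$ in place of $P$, this gives $|P_{11s}|\le C$. In turn, $P_{11}=P_{11}(0)+O(|x_1|+s)$ and $-(1+\beta)P_s=P_{11}(0)+O(|x_1|+s)$. Integrating and passing to the limit, we find $|c_1|,|c_2|\le C_0=C_0(\alpha,\beta)$ such that
\[
|w-c_1x_1-c_2Q|\le C_0U^{3/2} \text{ in } E_{1/8}.
\]

Fix $h_0\le\frac1{16}$ so small that \eqref{eqn: scaling} holds for $h\le h_0$ and $2C_0(2h_0)^{3/2}\le h_0^{1+\lambda/2}$. With $t:=-\epsilon_kc_2$, we have $(U+\epsilon_kc_2Q)\circ R_t=U+O(\epsilon_k^2)$. So, for some $\tau_k'$ and all large $k$,
\[
|u_k(R_tx)-U-\tau_k'x_1|\le\epsilon_k\big(C_0(2h_0)^{3/2}+o(1)\big)\le\epsilon_kh_0^{1+\lambda/2} \text{ in } E_{h_0}\cap R_t^{-1}X_k.
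\]
This contradicts the choice of $u_k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop: expansion}]
Let $h_j:=h_0^j$. Decrease $\epsilon_0$ so that $C_0\epsilon_0\sum_jh_j^{\lambda/2}\le\frac12$, and set $\epsilon_1:=\delta\epsilon_0/C_1$, where we may assume that $\delta\le1\le C_1$. By \eqref{eqn: scaling}, Lemma~\ref{lem: improvement}, and induction, there are numbers $t_j$ with $t_0=0$ and $|t_{j+1}-t_j|\le C_0\epsilon_0h_j^{\lambda/2}$ such that $u(R_{t_j}D_{h_j}x)/h_j$ has excess at most $\epsilon_0h_j^{\lambda/2}$. Let $t:=\lim t_j$. Since $|t-t_j|\lesssim h_j^{\lambda/2}$,
\[
|u(R_tx)-U-\tau_jx_1|\lesssim h_j^{1+\lambda/2} \text{ in } E_{h_j/2}\cap R_t^{-1}\ol X,
\]
for some $|\tau_j|\lesssim h_j^{1/2}$. Comparing consecutive inequalities gives $|\tau_{j+1}-\tau_j|\lesssim h_j^{(1+\lambda)/2}$. As $\tau_j\to0$, we get $|\tau_j|\lesssim h_j^{(1+\lambda)/2}$, so the linear term can be dropped.
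\end{proof}

\section{Proof of Theorem~\ref{thm: plane}}\label{sec: 2D}

By Remark~\ref{rmk: concave}, $u$ belongs to a $\theta$-pair. We normalize it at $z\in\partial X$, and we let $\nu$ and $\nu^\ast$ be the inner unit normals of $X$ and $Y$ at the origin.

In linear coordinates in which $X\subset\{x_2>0\}$, locally $X=\{x_2>\Gamma(x_1)\}$, with $\Gamma\in C^{1,1}$ and $\Gamma\sim x_1^2$. Since $d_{\partial X}$ is $C^{1,1}$ near $\partial X$, the quotient $d_{\partial X}/(x_2-\Gamma)$ is positive and Lipschitz. Consider diagonal blow-ups along which the rescaled $\Gamma''$ stays bounded. Up to a subsequence and constant factors, the densities then converge to $(x_2-\Gamma_\infty)^\alpha$ on $\{x_2>\Gamma_\infty\}$, with $\Gamma_\infty\ge0$ convex and $C^{1,1}$. The same applies to $Y$. Below, $h$ is small, so that $S_h$ and $S_h^\ast$ are close to the origin.

\subsection{Obliqueness}

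\begin{lemma}\label{lem: oblique}
We have $\nu\cdot\nu^\ast>0$.
\end{lemma}

\begin{proof}
If $\nu\cdot\nu^\ast<0$, then $x=-t\nu^\ast\in X$ for small $t>0$, and $0<u(x)\le x\cdot T(x)\le0$. So suppose, to the contrary, that $\nu=\e_2$ and $\nu^\ast=\e_1$. Then $u_1\ge0$ and $v_2\ge0$.

\medskip
{\bf Step 1: The size of the sections.}
Let $\ell^2:=\max_{S_h}x_2$ and $m^2:=\max_{S_h^\ast}y_1$. By uniform convexity, $|x_1|\lesssim\ell$ on $S_h$ and $|y_2|\lesssim m$ on $S_h^\ast$. Since $u_1\ge0$, the point $\bar x=(\bar x_1,\ell^2)\in\partial X$ with $\bar x_1\sim-\ell$ lies in $S_h$. Moreover, $u(\bar x)=h$, or else $S_h$ would contain higher points. Similarly, there is a $\bar y=(m^2,\bar y_2)$ with $\bar y_2\sim-m$ and $v(\bar y)=h$. By \eqref{eqn: sections},
\[
\ell m^2+\ell^2m\sim|\bar x\cdot\bar y|\lesssim h \text{ and } h\le\bar x\cdot T(\bar x)\le\ell^2u_2(\bar x)\lesssim\ell^2m.
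\]
Dually, $h\lesssim\ell m^2$. Hence $\ell\sim m\sim h^{1/3}$.

By Lemma~\ref{lem: compactness}, a subsequence of $u(h^{1/3}x_1,h^{2/3}x_2)/h$ converges. From now on, $(u,v)$ denotes the limiting pair. Its densities are powers $\alpha$ and $\beta$ of concave functions vanishing at $0$, and, for all $r>0$,
\[
f(S_r)\lesssim r^{1+2\alpha/3} \text{ and } g(S_r^\ast)\lesssim r^{1+2\beta/3}.
\]
Let $\psi(x):=x\cdot T(x)=u(x)+v(T(x))$. It follows that
\begin{equation}\label{eqn: Z}
Z(t):=\int_Xe^{-t\psi}f\lesssim t^{-1-\frac23\max\{\alpha,\beta\}} \text{ for } t\ge1.
\end{equation}

\medskip
{\bf Step 2: A monotonicity formula.}
For $0<r<1$, concavity gives $f(rx)\ge r^\alpha f(x)$. Therefore
\[
\int_X\big(e^{-t\psi(x)}-\mathbf 1_{rX}(x)\,e^{-t\psi(x/r)}\big)f(x)\,\d x\le(1-r^{2+\alpha})Z(t).
\]
The integrand is nonnegative, because $\psi$ increases along rays from $0$. Dividing by $1-r$ and applying Fatou's lemma as $r\to1$,
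\[
t\int_X(\psi+D^2u\,x\cdot x)e^{-t\psi}f\le(2+\alpha)Z(t).
\]
The dual inequality, written as an integral over $X$, has $(D^2u)^{-1}T\cdot T$ in place of $D^2u\,x\cdot x$ and $\beta$ in place of $\alpha$. We add the two and use that $D^2u\,x\cdot x+(D^2u)^{-1}T\cdot T\ge2\psi$ to get
\[
-4tZ'(t)\le(4+\alpha+\beta)Z(t).
\]
So $Z(t)\ge Z(1)t^{-1-(\alpha+\beta)/4}$ for $t\ge1$. As $\alpha+\beta>0$, this contradicts \eqref{eqn: Z}.
\end{proof}

Let $A_z$ be the matrix whose columns are the unit tangent to $\partial X$ at $z$ and $\nu^\ast$. It depends continuously on $z$. By Lemma~\ref{lem: oblique}, it is invertible, so $|A_z^{-1}|$ is bounded on $\partial X$. After rescaling by $A_z$, we have $X\subset\{x_2>0\}$ and $Y\subset\{y_2>0\}$. We work in these coordinates.

\subsection{Blow-ups}

Let $\ell_h:=\max_{S_h}|x_1|$ and $d_h:=\max_{S_h}x_2$, and define $\ell_h^\ast$ and $d_h^\ast$ in the same way from $S_h^\ast$.

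\begin{lemma}\label{lem: shape}
We have $\ell_h\ell_h^\ast\sim h\sim d_hd_h^\ast$.
\end{lemma}

\begin{proof}
Near the origin, $x_2y_2\lesssim(x_1y_1)^2$ on $\partial X\times\partial Y$. So there $x\cdot y$ and $x_1y_1$ are comparable and have the same sign. Choose $x^\pm\in\partial X$ with $u(x^\pm)=h$ and $\pm x_1^\pm>0$, and let $y^\pm:=T(x^\pm)\in\partial Y$. By \eqref{eqn: sections},
\[
x_1^\pm y_1^\pm\sim h \text{ and } |x_1^\mp y_1^\pm|\lesssim h.
\]
Hence $-x_1^-\sim x_1^+$, $\pm y_1^\pm\sim h/x_1^+$, and $\ell_h\ell_h^\ast\gtrsim h$. For $x\in S_h$, we have $x_1y_1^\pm\le x\cdot y^\pm\lesssim h$, so $\ell_h\lesssim x_1^+$. Similarly, $\ell_h^\ast\lesssim h/x_1^+$. This proves the first estimate. It follows that $x_2y_2=x\cdot y-x_1y_1\lesssim h$ on $S_h\times S_h^\ast$. Finally, at the point $x=(0,x_2)$ with $u(x)=h$, we have $h\le x\cdot T(x)\le Md_hd_h^\ast$.
\end{proof}

Set
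\[
u^h(x):=\frac{u(\ell_hx_1,d_hx_2)}{h},\quad \kappa_h:=\frac{\ell_h^2}{d_h},\quad \kappa_h^\ast:=\frac{(\ell_h^\ast)^2}{d_h^\ast}.
\]
Up to constants, $\kappa_h$ and $\kappa_h^\ast$ bound the second derivatives of the two rescaled boundaries. Both are bounded, by uniform convexity, and $\kappa_h\kappa_h^\ast\sim h$, by Lemma~\ref{lem: shape}. So Lemma~\ref{lem: compactness} applies to $u^h$ along any sequence $h\to0$, after passing to a subsequence. Its bound on $c_\ast$ reads $\ell_hd_h^{1+\alpha}\sim(h/\ell_h)(h/d_h)^{1+\beta}$, that is,
\begin{equation}\label{eqn: balance}
\kappa_h\sim h^{2+\beta}d_h^{-3-\alpha-\beta}.
\end{equation}

\begin{lemma}\label{lem: flatten}
We have $\liminf_{h\to0}(\kappa_h+\kappa_h^\ast)=0$.
\end{lemma}

\begin{proof}
Since $\kappa_h\kappa_h^\ast\to0$, we may assume, by duality, that $\kappa^\ast_{h_k}\to0$ along a sequence $h_k\to0$ for which $u^{h_k}$ converges. The limit $\bar u$ is as in Section~\ref{sec: flat}. By Proposition~\ref{prop: pogorelov}, $\bar u(0,x_2)\lesssim x_2^{1+\gamma}$ for small $x_2$. So, for each small $t$ and all large $k$, $d_{th_k}\gtrsim t^{1/(1+\gamma)}d_{h_k}$. Since $2+\alpha+\beta=(1+\beta)(1+\gamma)$, \eqref{eqn: balance} gives
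\[
\kappa_{th_k}\lesssim t^{\frac\gamma{1+\gamma}}\kappa_{h_k}\lesssim t^{\frac\gamma{1+\gamma}}.
\]
On the other hand, $tS_h^\ast\subset S_{th}^\ast\subset S_h^\ast$, so $\kappa^\ast_{th_k}\le\kappa^\ast_{h_k}/t$. Let $k\to\infty$ and then $t\to0$.
\end{proof}

\subsection{Conclusion}

By Lemma~\ref{lem: flatten}, a sequence $u^{h_k}$ converges to a transport between half-planes. By Theorem~\ref{thm: liouville}, after a fixed diagonal change of variables, the limit is $U$. A further dilation of $x_1$, by factors tending to $1$, gives the two marginals the common constant required for flatness. The resulting rescalings have excess tending to zero. They are $\eta_k$-flat, with
\[
\eta_k\lesssim\kappa_{h_k}+\kappa_{h_k}^\ast+(\ell_{h_k}+d_{h_k})^\mu+(\ell^\ast_{h_k}+d^\ast_{h_k})^\omega\to0.
\]
So Proposition~\ref{prop: expansion} applies for large $k$.

Fix such a $k$, and use the same diagonal rescaling at points $z'\in\partial X$ near $z$, in the frames $A_{z'}$. The bound on $\eta_k$ is uniform in $z'$, while the excess and the correcting dilation depend continuously on $z'$. So the proposition applies at all such $z'$ too. By compactness of $\partial X$, \eqref{eqn: expansion} holds with $A=A_z$ and uniform constants. (Away from $x=0$, it is trivial.)

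It remains to show that $u\in C^q(\ol X)$, where $q:=2+\lambda$ if $\gamma=1$ and $q:=\min\{1+\gamma,2+\lambda\}$ otherwise. By Campanato's criterion (\cite{Ca}), it suffices to approximate $u$ on each small set $B_r(x_0)\cap X$, up to an error $Cr^q$, by a polynomial of degree less than $q$. By Theorem~\ref{thm: interior}, we may assume that $x_0$ is near $\partial X$. Then, by obliqueness and the intermediate value theorem, $x_0=z+tA_z\e_2$ for some $z\in\partial X$ and some small $t\ge0$. We work in the coordinates at $z$. The function $U_z:=p_1x_1^2+p_2x_2^{1+\gamma}$ is of class $C^q$ up to $\{x_2=0\}$, so we only need to approximate $u-U_z$.

Let $h:=t^{1+\gamma}$ and $r_0:=\min\{h^{1/2},t\}$. If $r\ge cr_0$, then $x_1^2+x_2^{1+\gamma}\lesssim r^{\min\{2,1+\gamma\}}$ on $B_r(x_0)\cap X$, and \eqref{eqn: expansion} gives $|u-U_z|\lesssim r^q$ there.

If $r<cr_0$, let $\tilde u:=u(D_hx)/h$. On a fixed ball about $\e_2$, we have $|\tilde u-U_z|\lesssim h^{\lambda/2}$, and $\tilde u$ is bounded in $C^{2,\lambda}$ by Theorem~\ref{thm: interior}. By \eqref{eqn: scaling}, $\tilde u$ solves the equation of $U_z$ up to an error $O(h^{\lambda/2})$ in $C^{0,\lambda}$. Subtracting the equations and applying the Schauder estimates, we get $\|\tilde u-U_z\|_{C^{2,\lambda}}\lesssim h^{\lambda/2}$ on a smaller ball. Now we scale back. If $\gamma\ge1$, the second order Taylor polynomial of $u-U_z$ at $x_0$ has error $Ch^{1+\lambda/2}(r/r_0)^{2+\lambda}=Cr^{2+\lambda}$. If $\gamma<1$, the first order one has error $Ch(r/t)^2\le Cr^{1+\gamma}$. This completes the proof of Theorem~\ref{thm: plane}. \qed

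\end{document}
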